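\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}

\begin{document}

\title[Isometric Immersion and the Method of Characteristics]
{Isometric Immersion of Surfaces with Negative Gauss Curvature and the Method of Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gauss-Codazzi equations are considered for a negatively curved metric $B(y)^2dx^2+dy^2$ on a strip. A short proof is given of the theorem of Cao, Huang and Wang on the existence of large $L^\infty$ solutions. For regularized initial data, estimates along the characteristics produce exact classical solutions on the whole strip. Their weak limit is identified as a solution by one integration by parts. No difference scheme, viscosity, entropy estimate or $H^{-1}$ compactness is needed, and the integrability condition on the initial data is removed.
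\end{abstract}

\maketitle

\section{Introduction}

To immerse a simply connected Riemannian surface isometrically in $\R^3$, one has to solve the Gauss-Codazzi equations for its second fundamental form; see Han-Hong \cite{HH}. For negative curvature these equations are hyperbolic. Smooth solutions were constructed from small data, under decay conditions on the curvature, by Hong \cite{H} and later in \cite{CHW3,CHHW}. Christoforou \cite{C} treated small BV data. Large $L^\infty$ solutions, which correspond to $C^{1,1}$ immersions, were first obtained by Chen-Slemrod-Wang \cite{CSW} through vanishing viscosity and compensated compactness. Their method was extended to other metrics in \cite{CHW1,CS,Li1}.

Cao-Huang-Wang \cite[Theorem 5.1]{CHW} studied the metrics $B(y)^2dx^2+dy^2$ with curvature $-k(y)^2$ for which $\ln(B^2k)$ is nondecreasing. Their proof uses a fractional step Lax-Friedrichs scheme. It requires a discrete $L^\infty$ estimate, an entropy dissipation estimate, $H^{-1}_{loc}$ compactness, a consistency analysis of the scheme, and the framework of \cite{CSW}. Under the same monotonicity condition, Li \cite{Li2} recently constructed $W^{2,p}_{loc}$ immersions by artificial viscosity, relative entropy and compensated compactness.

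The aim of this paper is to give a simpler proof of the theorem in \cite{CHW}. Most of the work there goes into controlling the errors made by the approximate solutions. We regularize only the initial data and then solve the equations exactly, so that there are no such errors. This is possible because the lower bound on the difference $w-z$ of the Riemann invariants does two jobs. It bounds the second fundamental form, and it also prevents the characteristics from focusing. The only result on partial differential equations that we quote is the classical short-time existence of $C^1$ solutions.

The ingredients have the following sources. The diagonal form of the equations is due to Rozhdestvenskii \cite{R}. The region $w\ge0\ge z$ and the use of the sign of the cubic term come from \cite{CHW}; our Section 3 is a continuous version of their estimate. The absence of gradient blow-up for linearly degenerate systems goes back to Rozhdestvenskii-Sidorenko \cite{RS}. For the Gauss-Codazzi system with small data, the same structure is used in \cite{CHW3}, following \cite{H}. The weak continuity of the Gauss equation was observed in \cite{CSW}, and we verify it by the classical argument for Jacobians (see Ball \cite{B}). For rough solutions of linearly degenerate systems without source terms, see E-Kohn \cite{EK} and Peng \cite{P}. Our contribution is to combine these ideas so that the large $L^\infty$ solutions of \cite{CHW} arise as limits of classical ones.

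The paper is arranged in five sections. Section 2 rewrites the equations in terms of the Riemann invariants. Section 3 contains the $L^\infty$ estimate, and Section 4 the construction of classical solutions on the whole strip. The main theorem is stated and proved in Section 5.

\section{Reformulation and Classical Solutions}

Fix $T>0$. Let $g=B(y)^2dx^2+dy^2$ be a smooth metric on $\R\times[-T,0]$ with Gauss curvature $K=-k(y)^2$, where $B$ and $k$ are positive and
\begin{equation}\label{B}
B_{yy}=k^2B,\qquad B|_{y=0}=1,\qquad B_y|_{y=0}=0.
\end{equation}
Then $k=\sqrt{B_{yy}/B}$ is smooth, and $B_y\le0$. Put $t=y+T$ and $\Pi_\tau=\R\times[0,\tau]$. From now on $B$ and $k$ are regarded as functions of $t\in[0,T]$, and we write
$$\gamma=B^2k,\qquad a=\frac{\gamma'}{2\gamma}=\frac{B'}{B}+\frac{k'}{2k}.$$
We assume throughout that $\ln(B^2k)$ is nondecreasing. Hence
\begin{equation}\label{sign}
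B'\le0,\qquad 0\le 2a\le\frac{k'}{k}.
\end{equation}

Write the second fundamental form as $B(L\,dx^2+2M\,dxdt+N\,dt^2)$. The nonzero Christoffel symbols are $\Gamma^1_{12}=\Gamma^1_{21}=B'/B$ and $\Gamma^2_{11}=-BB'$, so the Gauss-Codazzi system (cf. \cite{CSW,HH}) reads
\begin{equation}\label{GC}
L_t-M_x=BB'N,\qquad M_t-N_x=-\frac{2B'}{B}M,\qquad LN-M^2=-k^2.
\end{equation}
With $(L,M,N)=k(\rho,-m,n)$, it is equivalent to
\begin{equation}\label{Chap}
\left\{
\begin{aligned}
&\rho_t+m_x=R:=-\frac{k'}{k}\rho+BB'n,\\
&m_t+n_x=-2am,\\
&m^2-\rho n=1.
\end{aligned}
\right.
\end{equation}
Substituting $n=(m^2-1)/\rho$ gives the Chaplygin gas system of \cite{CHW}. We keep $n$ as an unknown, so that the two differential equations are linear.

An \emph{$L^\infty$ weak solution} of \eqref{Chap} with initial data $(\rho_0,m_0)$ is a triple $(\rho,m,n)\in L^\infty(\Pi_T)$ such that $\rho$ has a positive lower bound, $m^2-\rho n=1$ a.e., and
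\begin{equation}\label{weak}
\begin{split}
&\iint_{\Pi_T}(\rho\varphi_t+m\varphi_x+R\varphi)\,dxdt+\int_\R\rho_0\,\varphi(x,0)\,dx=0,\\
&\iint_{\Pi_T}(m\varphi_t+n\varphi_x-2am\varphi)\,dxdt+\int_\R m_0\,\varphi(x,0)\,dx=0
\end{split}
\end{equation}
for every smooth $\varphi$ with compact support in $\Pi_T$ and $\varphi(\cdot,T)=0$.

\subsection{Riemann invariants}
The Riemann invariants are
$$w=\frac{m+1}{\rho},\qquad z=\frac{m-1}{\rho},$$
and we shall solve for them the diagonal system
\begin{equation}\label{wz}
\left\{
\begin{aligned}
w_t+zw_x&=cw-a(w+z),\\
z_t+wz_x&=cz-a(w+z),
\end{aligned}
\right.
\qquad\text{where } c=\frac{k'}{k}-BB'wz.
\end{equation}
This system is invariant under the reflection
\begin{equation}\label{sym}
(w,z)(x,t)\mapsto(-z,-w)(-x,t),
\end{equation}
which turns each estimate for $w$ into one for $-z$. Let $D=\partial_t+z\partial_x$. Subtracting the two equations in \eqref{wz} gives the key identity
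\begin{equation}\label{gap}
D(w-z)=(w-z)(c+z_x).
\end{equation}

\begin{Lemma}\label{equiv}
If $(w,z)$ is a $C^1$ solution of \eqref{wz} with $w>z$, then
\begin{equation}\label{rmn}
\rho=\frac{2}{w-z},\qquad m=\frac{w+z}{w-z},\qquad n=\frac{2wz}{w-z}
\end{equation}
is a $C^1$ solution of \eqref{Chap}.
\end{Lemma}

\begin{proof}
We have $\rho w=m+1$, $\rho z=m-1$ and $n=\rho wz$, so $m^2-\rho n=1$. By \eqref{gap}, $D\rho=-\rho(c+z_x)$. Therefore
\begin{align*}
\rho_t+m_x&=\rho_t+(\rho z)_x=-c\rho=R,\\
m_t+n_x&=(\rho w)_t+(\rho zw)_x=-c\rho w+\rho Dw=-a\rho(w+z)=-2am.\qedhere
\end{align*}
\end{proof}

\subsection{Local classical solutions}
We call a solution of \eqref{wz} on a closed strip \emph{classical} if it is $C^1$ and is bounded together with its first derivatives. The local existence theorem for quasilinear hyperbolic systems in diagonal form with smooth coefficients (Douglis \cite{D}, Hartman-Wintner \cite{HW}; see also \cite[Chapter 1]{LY}) takes the following form for \eqref{wz}.

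\begin{Lemma}\label{local}
For each $\Lambda>0$ there is $\theta>0$ with the following property. If $t_0\in[0,T)$, and $C^1$ data with $|w|+|z|+|w_x|+|z_x|\le\Lambda$ are given on the line $t=t_0$, then \eqref{wz} has a classical solution with these data on $\R\times[t_0,\min\{t_0+\theta,T\}]$.
\end{Lemma}

For a classical solution on $\Pi_\tau$, define the characteristics $X(\xi,t)$ by $X_t=z(X,t)$ and $X(\xi,0)=\xi$. Then $D$ is the derivative along these curves. Since $z$ is $C^1$ and $z$, $z_x$ are bounded, each $X(\cdot,t)$ is a $C^1$ diffeomorphism of $\R$, with
\begin{equation}\label{J}
J(\xi,t):=X_\xi(\xi,t)=\exp\int_0^tz_x(X(\xi,s),s)\,ds.
\end{equation}

\section{$L^\infty$ Uniform Estimate}

Given $P_0>0$, set
\begin{equation}\label{PA}
P=P_0\frac{k(T)}{k(0)},\qquad A=P^2\max_{[0,T]}B|B'|.
\end{equation}

\begin{Theorem}\label{Th1}
Let $(w,z)$ be a classical solution of \eqref{wz} on $\Pi_\tau$, $\tau\le T$, whose initial data satisfy
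\begin{equation}\label{data}
\alpha\le w_0\le P_0,\qquad \beta\le -z_0\le P_0
\end{equation}
for some constants $\alpha,\beta>0$. Then, on $\Pi_\tau$,
\begin{equation}\label{bound}
\alpha e^{-At}\le w\le P,\qquad \beta e^{-At}\le -z\le P.
\end{equation}
\end{Theorem}

\begin{proof}
\emph{Step 1:} Suppose first that $w\ge0\ge z$ on $\Pi_\tau$. The first equation of \eqref{wz} becomes
\begin{equation}\label{Dw}
Dw=\Big(\frac{k'}{k}-a\Big)w+a|z|-B|B'|\,w^2|z|,
\end{equation}
where $k'/k-a\ge0$ and $a\ge0$ by \eqref{sign}. Let $p(t)=\sup_x\max\{w,|z|\}$. Dropping the last term of \eqref{Dw} gives $Dw\le(k'/k)p$. Integrating along the characteristics and using \eqref{sym}, we find
$$p(t)\le P_0+\int_0^t\frac{k'(s)}{k(s)}\,p(s)\,ds.$$
Gronwall's inequality yields $p(t)\le P_0k(t)/k(0)\le P$. Dropping instead the first two terms on the right of \eqref{Dw}, we now get $Dw\ge-Aw$. Thus $w\ge\alpha e^{-At}$, and $-z\ge\beta e^{-At}$ by \eqref{sym}.

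\smallskip\noindent
\emph{Step 2:} In general, let $\sigma$ be the largest number in $[0,\tau]$ such that $w\ge0\ge z$ on $\Pi_\sigma$. By Step 1, or by \eqref{data} if $\sigma=0$, both $w$ and $-z$ are at least $\min\{\alpha,\beta\}e^{-AT}$ on the line $t=\sigma$. Since $w_t$ and $z_t$ are bounded, the signs would persist on a larger strip if $\sigma<\tau$. Hence $\sigma=\tau$, and Step 1 applies.
\end{proof}

\section{$C^1$ Estimate and Global Classical Solutions}

We next show that the bounds \eqref{bound} already exclude the blow-up of derivatives.

\begin{Theorem}\label{Th2}
Let $w_0,z_0\in C^1(\R)$ have bounded derivatives and satisfy \eqref{data}. Then \eqref{wz} has a classical solution on $\Pi_T$ with these initial data, and it satisfies \eqref{bound}.
\end{Theorem}

\begin{proof}
\emph{Step 1:} Consider a classical solution on $\Pi_\tau$, $\tau\le T$. Below, $C$ denotes positive constants that may depend on $\alpha,\beta,P_0,B,k,T$, but not on $\tau$. By \eqref{bound} we have $(\alpha+\beta)e^{-AT}\le w-z\le2P$ and $|c|\le C$. Identity \eqref{gap} says that $z_x=D\ln(w-z)-c$. Inserting this into \eqref{J} gives
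$$J(\xi,t)=\frac{(w-z)(X(\xi,t),t)}{(w_0-z_0)(\xi)}\exp\Big(-\int_0^tc\,ds\Big),$$
where integrals are taken along the characteristic from $\xi$. Consequently $C^{-1}\le J\le C$.

Denote by $F(t,w,z)=cw-a(w+z)$ the right side of the first equation in \eqref{wz}. Differentiating $w(X(\xi,t),t)=w_0(\xi)+\int_0^tF\,ds$ in $\xi$, we obtain
$$w_x(X(\xi,t),t)\,J(\xi,t)=w_0'(\xi)+\int_0^t(F_ww_x+F_zz_x)J\,ds.$$
Here $|F_w|+|F_z|\le C$ by \eqref{bound}. In view of \eqref{sym}, the bounded function $q(t)=\sup_x|w_x|+\sup_x|z_x|$ therefore satisfies
$$q(t)\le Cq(0)+C\int_0^tq(s)\,ds.$$
By Gronwall's inequality, $q(t)\le Cq(0)e^{CT}$.

\smallskip\noindent
\emph{Step 2:} By Step 1 and \eqref{bound}, there is $\Lambda$, independent of $\tau$, such that every classical solution on $\Pi_\tau$ with the given data obeys $|w|+|z|+|w_x|+|z_x|\le\Lambda$. Hence Lemma \ref{local} can be applied successively at $t_0=0,\theta,2\theta,\dots$ with the same $\theta$. The pieces join in a $C^1$ way, because \eqref{wz} expresses $w_t,z_t$ through $w,z,w_x,z_x$. After finitely many steps the solution is defined on $\Pi_T$.
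\end{proof}

\section{Main Theorem and Its Proof}

We can now treat initial data that are merely bounded and measurable.

\begin{Theorem}[Main Theorem]\label{Th3}
Let $T>0$, and let $g=B(y)^2dx^2+dy^2$ be a smooth metric on $\R\times[-T,0]$ with Gauss curvature $-k(y)^2$, where $B,k>0$ satisfy \eqref{B} and $\ln(B^2k)$ is nondecreasing. Let $(\rho_0,m_0)$ be measurable data at $t=0$, that is, at $y=-T$. Suppose that, for some constants $\delta_0,P_0>0$, the functions $w_0=(m_0+1)/\rho_0$ and $z_0=(m_0-1)/\rho_0$ satisfy
\begin{equation}\label{ini}
\begin{aligned}
\text{either}\quad&\delta_0\le w_0\le P_0,&&-P_0\le z_0\le0&&\text{on }\R,\\
\text{or}\quad&0\le w_0\le P_0,&&-P_0\le z_0\le-\delta_0&&\text{on }\R.
\end{aligned}
\end{equation}
Then \eqref{Chap} has an $L^\infty$ weak solution on $\Pi_T$ with initial data $(\rho_0,m_0)$. With $P$ and $A$ as in \eqref{PA}, it satisfies
\begin{equation}\label{final}
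\frac1P\le\rho\le\frac{2e^{AT}}{\delta_0},\qquad|m|\le1,\qquad|n|\le P\qquad\text{a.e.}
\end{equation}
Consequently $(L,M,N)=k(\rho,-m,n)$ is an $L^\infty$ weak solution of the Gauss-Codazzi system \eqref{GC}.
\end{Theorem}

\begin{Remark}
Theorem 5.1 in the arXiv version of \cite{CHW} lists two more hypotheses. The first, $\ln(B^2k)\in C^{1,1}$, is automatic for a smooth metric; see also Remark \ref{rough}. The second, used there for the entropy estimate, is
$$\int_\R\frac{m_0^2+1}{\rho_0}\,dx\le C_0.$$
Taken literally, it is incompatible with \eqref{ini}, since the integrand is at least $1/\rho_0=(w_0-z_0)/2\ge\delta_0/2$. We use neither this condition nor any substitute for it. Thus Theorem \ref{Th3} contains the statement of \cite{CHW} however the condition is interpreted.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{Th3}]
\emph{Step 1: Exact solutions with regularized data.} For $0<\e<\delta_0$, let $\omega_\e\ge0$ be a standard mollifier and put
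$$w_0^\e=\omega_\e*\max\{w_0,\e\},\qquad z_0^\e=\omega_\e*\min\{z_0,-\e\}.$$
These functions are smooth, have bounded derivatives, and converge a.e. to $w_0,z_0$ as $\e\to0$. They satisfy \eqref{data} with $(\alpha,\beta)=(\delta_0,\e)$ or $(\e,\delta_0)$. Theorem \ref{Th2} provides classical solutions $(w^\e,z^\e)$ on $\Pi_T$ with
$$0<w^\e\le P,\qquad 0<-z^\e\le P,\qquad w^\e-z^\e\ge\delta_0e^{-AT}.$$
Hence the triples $(\rho^\e,m^\e,n^\e)$ defined by \eqref{rmn} satisfy \eqref{final}. By Lemma \ref{equiv} they are $C^1$ solutions of \eqref{Chap}, so they satisfy \eqref{weak} with their own initial values. These initial values converge boundedly a.e. to $(\rho_0,m_0)$.

\smallskip\noindent
\emph{Step 2: The Codazzi equations.} Along a sequence $\e\to0$, the triples $(\rho^\e,m^\e,n^\e)$ converge weak-star in $L^\infty(\Pi_T)$ to a triple $(\rho,m,n)$, which also satisfies \eqref{final}. The corresponding source terms $R^\e$ converge weak-star to $R$. The identities \eqref{weak} are linear in $(\rho,m,n)$, so they hold for the limit with the initial data $(\rho_0,m_0)$.

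\smallskip\noindent
\emph{Step 3: The Gauss equation.} Since $\gamma'=2a\gamma$, the second equation of \eqref{Chap} can be written as $(\gamma m^\e)_t+(\gamma n^\e)_x=0$. Thus there are functions $\psi^\e$ on $\Pi_T$ with
$$\psi^\e_x=\gamma m^\e,\qquad\psi^\e_t=-\gamma n^\e,\qquad\psi^\e(0,0)=0.$$
They are uniformly Lipschitz by \eqref{final}. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a Lipschitz function $\psi$, and $\psi_x=\gamma m$, $\psi_t=-\gamma n$.

Let $\varphi\in C_0^\infty(\R\times(0,T))$. By mollification, the compactly supported Lipschitz function $\varphi\psi$ is an admissible test function in the first identity of \eqref{weak}. This gives
\begin{equation}\label{parts}
\iint_{\Pi_T}\gamma(m^2-\rho n)\varphi\,dxdt=-\iint_{\Pi_T}\psi\,(\rho\varphi_t+m\varphi_x+R\varphi)\,dxdt.
\end{equation}
The same computation for the classical solutions, for which $(m^\e)^2-\rho^\e n^\e=1$, gives
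\begin{equation}\label{partse}
\iint_{\Pi_T}\gamma\varphi\,dxdt=-\iint_{\Pi_T}\psi^\e(\rho^\e\varphi_t+m^\e\varphi_x+R^\e\varphi)\,dxdt.
\end{equation}
On the support of $\varphi$, the factor $\psi^\e$ converges uniformly and the other factor converges weak-star. So the right side of \eqref{partse} tends to the right side of \eqref{parts}, and the two left sides are equal. As $\varphi$ is arbitrary and $\gamma>0$, we conclude that $m^2-\rho n=1$ a.e. This proves the theorem.
\end{proof}

\begin{Remark}\label{rough}
The existence proof for \eqref{Chap} uses \eqref{B} only through $B'\le0$, and it extends to all positive $B,k\in C^1([0,T])$ satisfying \eqref{sign}. Indeed, approximate $B'/B\le0$ and $a\ge0$ uniformly by smooth functions with the same signs. Integration gives smooth positive $B^\e,k^\e$ that satisfy \eqref{sign} and converge to $B,k$ in $C^1$. Use these coefficients in Step 1. The constants \eqref{PA} converge, and the coefficients in Steps 2 and 3 converge uniformly, so the passage to the limit is unchanged.
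\end{Remark}

\begin{Remark}
The $C^{1,1}$ isometric immersion follows from the classical fundamental theorem of surface theory. That theorem assigns to each $C^1$ solution of Step 1 a $C^3$ isometric immersion $r^\e$ of the strip into $\R^3$, which we translate so that it vanishes at a fixed point. Let $\nu^\e$ be its unit normal and $h^\e_{ij}$ its second fundamental form. The Gauss formula
$$\partial_i\partial_jr^\e=\Gamma^l_{ij}\partial_lr^\e+h^\e_{ij}\nu^\e$$
and \eqref{final} bound the second derivatives of $r^\e$ uniformly. Hence a subsequence converges in $C^1_{loc}$ to a $C^{1,1}$ isometric immersion. Passing to the limit in the Gauss formula shows that its second fundamental form is $B(L\,dx^2+2M\,dxdt+N\,dt^2)$.
\end{Remark}

\end{document}
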